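\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Jb}{\overline{\mathcal J}_{\underline e}}

\begin{document}

\title{A short construction of Abel maps\\ for curves with two components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Abreu, Coelho and Pacini that an explicit sequence of blowups resolves the Abel map of every degree for a smoothing of a nodal curve with two smooth components. We show that, locally on the base, the limit sheaf is a twist of the ideal of disjoint sections, at most one through each node.
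\end{abstract}

\section{Introduction}

\subsection{History}

The degree-$d$ Abel map of a smooth pointed curve $(C,P)$ with an invertible sheaf $L$ takes $(Q_1,\dots,Q_d)$ to $L(dP-Q_1-\dots-Q_d)$. When the curve degenerates to a nodal one, this formula gives only a rational map to a compactified Jacobian, and one looks for an explicit resolution. Abel maps were constructed for integral curves by Altman and Kleiman \cite{AK}, in degree one by Caporaso and Esteves \cite{CE}, and for curves of compact type by Coelho and Pacini \cite{CP}. For degree two, see \cite{CEP} and \cite{AAP2}.

Abreu, Coelho and Pacini \cite{ACP} settled the case of two smooth components in every degree, with Esteves' compactified Jacobian \cite{E} as target. Their argument takes place on curves with chains of rational curves inserted at the nodes. Building on \cite{CEP}, they compare quasistability on these curves with quasistability on the original one, and deduce a numerical criterion by computing degrees on subcurves. They then describe the most degenerate points of their resolution recursively, and verify the criterion by a simultaneous induction on five statements.

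Tropical methods came later. Abreu and Pacini \cite{AP} resolved the universal Abel map. Abreu, Andria and Pacini \cite{AAP1}, starting from the criterion of \cite{ACP}, reduced the local problem for a smoothing to finding a suitable triangulation of a cube. The introduction of \cite{AAP1} also reports a toric construction for two components and the trivial polarization, which we have not seen.

\subsection{Main results}

Let $\pi\colon\C\to B=\Spec K[[t]]$ be a family of curves with regular total space, whose special fiber $C$ is nodal with two smooth components $C_1$ and $C_2$. Fix a section $\sigma$ through the smooth locus, an invertible sheaf $\L$ on $\C$ of relative degree $e$, and a polarization $\underline e$ of degree $e$. These data give a rational Abel map $\alpha^d_\L\colon\C^d\dashrightarrow\Jb$, recalled in Section~\ref{sec:jac}.

Following \cite{ACP}, define $\wt\C^d\to\C^d$ recursively, starting from $\wt\C^1=\C$. Let $\delta_1,\dots,\delta_d\colon\wt\C^d\to\C$ be the projections and $\Delta_1,\dots,\Delta_d\subset\wt\C^d\times_B\C$ their graphs. For a word $v\in\{1,2\}^d$, let $E_v\subset\wt\C^d$ be the strict transform of $C_{v(1)}\times\dots\times C_{v(d)}$. The map
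\[
\phi\colon\wt\C^{d+1}\longrightarrow\wt\C^d\times_B\C
\]
blows up, one after another, the strict transforms of $\Delta_d,\dots,\Delta_1$, and then those of the divisors $E_v\times C_i$, in the lexicographic order of the words $vi$.

\begin{thm}[{\cite[Theorem 5.2]{ACP}}]
For all $d$, $\L$ and $\underline e$, the map $\alpha^d_\L$ extends to a morphism $\ol\alpha^d_\L\colon\wt\C^d\to\Jb$. It is modular: it is defined by $\phi_*\wt\M$, where $\wt\M$ is the invertible sheaf \eqref{eq:M} on $\wt\C^{d+1}$.
\end{thm}

Our proof rests on two observations.

First, $\phi$ is small, so $\phi_*\wt\M$ is the sheaf of a Weil divisor on $\wt\C^d\times_B\C$. Near each node this divisor turns out to be trivial or linearly equivalent to a single section. Flatness and quasistability are then read off from the ideal of these sections (Theorem~\ref{thm:local}). For two components, this replaces \cite[Proposition 2.1 and Theorem 4.2]{ACP} and the results of \cite{CEP} behind them.

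Second, it is enough to compare the components $E_v$ two at a time. If two of them meet, the differences between their words alternate in sign (Lemma~\ref{lem:alt}). This replaces the description of the special points, the reduction to them, and \cite[Proposition 5.4]{ACP}. Besides standard facts on divisors and flatness, the proof of the theorem uses only the moduli property of $\Jb$.

Several ingredients are not new. Proposition~\ref{prop:blowup}, which we prove in full, is a form of \cite[Proposition 3.2 and Lemma 3.4]{ACP}; such blowups go back at least to Gross and Schoen \cite{GS}. The list \eqref{eq:list}, the integers $a_N(v)$ and $b_v$, and the use of the extreme values of $a_N(v)-b_v$ also come from \cite{ACP}, where \eqref{eq:a} is obtained at special points. Reflexive sheaves were used to extend maps to compactified Jacobians by Kass and Pagani \cite{KP}. Trading two points on an edge for one is a tropical step in \cite{AAP2}. Finally, our alternation condition is a form of Sturmfels' sorting condition, which describes Stanley's triangulation of the hypersimplex; see \cite[Section 2]{LP}.

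\subsection{Notation and terminology}

The field $K$ is algebraically closed, $\pi$ is proper and flat, and $C_1$ meets $C_2$ at $q\ge1$ nodes. Near each node $N$ we fix equations $x$ of $C_1$ and $y$ of $C_2$ in $\C$ with $xy=t$. Then $\widehat\O_{\C,N}=K[[x,y]]$, and a neighborhood of $N$ is \'etale over $\Spec K[[t]][x,y]/(xy-t)$. We write $\C_S:=S\times_B\C$.

A \emph{semistable germ} is a $B$-scheme $S=\Spec\Lambda$, where $\Lambda$ is a regular local ring with residue field $K$ in which $t=\prod_{v\in W}u_v$, for a nonempty family $(u_v)_{v\in W}$ that is part of a regular system of parameters. We denote by $0$ its closed point, by $E_v$ the divisor $V(u_v)$ and by $\eta_v$ the generic point of $E_v$. For $A\subset W$ we put $A^c:=W\setminus A$ and $u_A:=\prod_{v\in A}u_v$. An integral proper $B$-scheme is \emph{semistable} if its local schemes at closed points are semistable germs. If $S$ is of either kind, $\C_S$ is integral and Cohen--Macaulay, and it is regular away from the nodes of the fibers, which have codimension $2$. Hence $\C_S$ is normal.

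\emph{Divisor} means Weil divisor on a normal integral scheme, and $\sim$ is linear equivalence. The sheaf $\O(D)$ consists of the rational functions $f$ with $\dv(f)+D\ge0$. It is reflexive, so its formation commutes with flat pullback between normal schemes. The blowup along an effective divisor $D$ is that of the ideal $\O(-D)$. It depends only on the class of $D$.

A proper birational map $\phi$ of normal schemes is \emph{small} if it restricts to an isomorphism between open subsets whose complements have codimension at least $2$. The strict transform $D\mapsto\wt D$ then identifies the divisors of the two schemes and preserves the divisor of each rational function. In particular,
\begin{equation}\label{eq:small}
\phi_*\O(\wt D)=\O(D).
\end{equation}

\section{Jacobians and Abel maps}\label{sec:jac}

A polarization of degree $e$ is a pair $\underline e=(e_1,e_2)$ of rational numbers with sum $e$. Set
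\[
\Theta_i:=\begin{cases}
(e_i-q/2,\;e_i+q/2]&\text{if }\sigma(0)\in C_i,\\
[e_i-q/2,\;e_i+q/2)&\text{otherwise.}
\end{cases}
\]
Let $I$ be a torsion-free rank-$1$ sheaf of degree $e$ on $C$, or on its extension to a larger field. Write $\deg_iI$ for the degree of $I|_{C_i}$ modulo torsion. Then $I$ is \emph{quasistable} if $\deg_iI\in\Theta_i$ for $i=1,2$. When $I$ is invertible, these two conditions are equivalent.

A \emph{quasistable family} over a $B$-scheme $S$ is an $S$-flat coherent sheaf on $\C_S$ whose fibers are torsion-free of rank $1$ and degree $e$, and are quasistable wherever $t=0$. By \cite[Theorems A and B]{E}, these families, up to tensoring with invertible sheaves from $S$, have a fine moduli scheme $\Jb$, proper over $B$. Thus each of them defines a map $S\to\Jb$, compatibly with base change.

Let $\dot\C$ be the smooth locus of $\pi$ and $\dot C_i:=C_i\cap\dot\C$. The special fiber of $\dot\C^d$ is the disjoint union of the $\dot C_v:=\dot C_{v(1)}\times\dots\times\dot C_{v(d)}$, for $v\in\{1,2\}^d$. Let $|v|$ be the number of letters of $v$ equal to $2$. Choose a Cartier divisor $G$ on $\C$ with $\O(G)\cong\L(d\sigma(B))$, and denote its pullbacks by $G$ as well.

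For $(Q_1,\dots,Q_d)\in\dot C_v$, the sheaf $\O(G)|_C(-\sum Q_k)$ has degree $\lambda+|v|$ on $C_1$, where $\lambda:=G\cdot C_1-d$. There is a unique integer $b_v$ such that
\begin{equation}\label{eq:b}
\lambda+|v|-qb_v\in\Theta_1.
\end{equation}
Since $C_1\cdot C_2=q$, the invertible sheaf
\[
\M:=\O\Big(G-\sum_k\Delta_k-\sum_vb_v\,\dot C_v\times C_2\Big)
\]
on $\dot\C^d\times_B\C$ is a quasistable family. It defines the \emph{Abel map} $\alpha^d_\L\colon\dot\C^d\to\Jb$. (The twist in \cite{ACP} may differ from ours by multiples of the divisors $\dot C_v\times C$. This changes $\M$, and $\wt\M$ below, only by an invertible sheaf from the base.)

\begin{Lem}\label{lem:b}
If $0\le|w|-|v|\le q$, then $b_w-b_v\in\{0,1\}$.
\end{Lem}

\begin{proof}
By \eqref{eq:b}, the numbers $q(b_w-b_v)$ and $|w|-|v|$ differ by less than $q$. Hence $-1<b_w-b_v<2$.
\end{proof}

\section{Divisors and desingularizations}

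Fix a semistable germ $S=\Spec\Lambda$ and a node $N$. On $\C_S$ consider the divisors
\[
H_v:=E_v\times C_1,\qquad H'_v:=E_v\times C_2,\qquad H_A:=\sum_{v\in A}H_v\quad(A\subset W).
\]
A neighborhood of $(0,N)$ in $\C_S$ is \'etale over the normal scheme
\[
T_W:=\Spec\Lambda[x,y]/(xy-u_W).
\]
There $H_v$ and $H'_v$ are the preimages of $V(x,u_v)$ and $V(y,u_v)$, to which we give the same names. Since $\dv(x)=H_W$ and $\dv(u_v)=H_v+H'_v$, near $(0,N)$ we have
\begin{equation}\label{eq:rel}
H_W\sim0,\qquad H'_v\sim-H_v\sim H_{W\setminus\{v\}}.
\end{equation}

\begin{Lem}\label{lem:section}
Let $\Gamma\subset\C_S$ be the graph of a $B$-map $\gamma\colon S\to\C$ with $\gamma(0)=N$. Then $\Gamma\sim H_A$ near $(0,N)$, where $A:=\{v\in W\mid\gamma(\eta_v)\in C_2\}$.
\end{Lem}

\begin{proof}
Put $f:=\gamma^*x$ and $g:=\gamma^*y$. As $fg=u_W$ and $\Lambda$ is factorial, $g$ is a unit times $u_A$ and $f$ is a unit times $u_{A^c}$. The map to $T_W$ is \'etale, so near $(0,N)$ the graph $\Gamma$ is the preimage of $V(x-f,y-g)$. The zero scheme of $x-f$ in $T_W$ is $\Spec\Lambda[y]/(f\cdot(y-g))$. Therefore $\dv(x-f)=\Gamma+H_{A^c}$, and $\Gamma\sim H_A$ by \eqref{eq:rel}.
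\end{proof}

A subset of $W$ \emph{separates} $v$ and $w$ if it contains exactly one of them. Let $A_1,\dots,A_m$ be subsets of $W$ such that any two distinct elements are separated by some $A_i$. Write $v\prec w$ if the first $A_i$ separating $v$ and $w$ contains $v$. This is a total order on $W$.

\begin{Prop}\label{prop:blowup}
Let $D_1,\dots,D_m$ be effective divisors on $\C_S$ with $D_i\sim H_{A_i}$ near $(0,N)$, and blow up their strict transforms in this order. The following hold over a neighborhood of $(0,N)$.
\begin{enumerate}
\item[(1)] Each blowup is small.
\item[(2)] The local schemes of the final scheme at the closed points over $(0,N)$ are semistable germs.
\item[(3)] If $v\prec w$, the strict transforms of $H'_v$ and $H_w$ are disjoint.
\end{enumerate}
\end{Prop}

\begin{proof}
The blowups commute with \'etale base change and, as long as they are small, depend only on the classes of the $D_i$. So we may work on $T_W$, with $D_i=H_{A_i}$. We claim that (1) holds and that the final scheme is covered by the charts
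\begin{equation}\label{eq:charts}
\Spec\frac{\Lambda[x_r,y_r]}{(x_ry_r-u_r)},\qquad
x=x_r\prod_{v\prec r}u_v,\qquad y=y_r\prod_{v\succ r}u_v\qquad(r\in W).
\end{equation}
The claim does not involve $t$, and we prove it by induction on $m$, allowing $W$ to be replaced by any nonempty subset. If $m=0$, then $W$ has one element and the claim is trivial. Let $m>0$ and $A:=A_1$. If $A$ is $\emptyset$ or $W$, then $H_A$ is principal and can be discarded. Otherwise, blowing up its ideal $(x,u_A)$ gives two charts,
\[
\{xy'=u_A\}\cong T_A,\quad y=y'u_{A^c},\qquad\text{and}\qquad
\{x'y=u_{A^c}\}\cong T_{A^c},\quad x=x'u_A.
\]
The ideal is invertible outside $V(x,y,u_A,u_{A^c})$. This set has codimension $3$ and its preimage has codimension $2$, so the blowup is small.

Consequently the strict transform of $H_v$ is the part of $\dv(x)$ that dominates $E_v$. On the two charts, $\dv(x)$ equals
\[
\sum_{v\in A}V(x,u_v)\qquad\text{and}\qquad\sum_{v\in A^c}V(x',u_v)+\sum_{v\in A}\dv(u_v).
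\]
Up to principal divisors, $H_{A_i}$ thus becomes $H_{A_i\cap A}$ on $T_A$ and $H_{A_i\cap A^c}$ on $T_{A^c}$. Apply the induction hypothesis to both charts. Since every element of $A$ precedes every element of $A^c$, we obtain \eqref{eq:charts}, and the claim is proved.

The $r$-th chart is smooth over $S$ except where $x_r=y_r=0$. At the closed point of this locus, replacing $u_r$ by $x_r,y_r$ gives a regular system of parameters, and $t=x_ry_r\prod_{v\ne r}u_v$. This proves (2). By the formulas for $x$ and $y$, the $r$-th chart meets the strict transform of $H_w$ only if $w\preceq r$, and that of $H'_v$ only if $r\preceq v$. This proves (3).
\end{proof}

\section{A local condition}

Call two vectors of $\mathbb Z^q$ \emph{adjacent} if one is obtained from the other by adding a vector of $\{0,1\}^q$.

\begin{Thm}\label{thm:local}
Let $S$ be a semistable germ and $D$ a divisor on $\C_S$. Suppose that for each node $N$ there are integers $c_N(v)$ with $D\sim\sum_{v\in W}c_N(v)H_v$ near $(0,N)$, and that
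\begin{enumerate}
\item[(1)] the vectors $c(v):=(c_N(v))_N\in\mathbb Z^q$ are pairwise adjacent;
\item[(2)] the fiber of $\O(-D)$ over each $\eta_v$ is quasistable of degree $e$.
\end{enumerate}
Then $\O(-D)$ is a quasistable family over $S$.
\end{Thm}

\begin{proof}
The hypotheses persist when $\Lambda$ is completed, and the conclusion descends by faithful flatness. So assume that $\Lambda$ is complete.

By (1), the vectors $c(v)$ form a chain in the coordinatewise order. Let $c(v^-)$ be the smallest and $c(v^+)$ the largest. For each $N$, the function $c_N-c_N(v^-)$ takes values in $\{0,1\}$, so it is the indicator function of a subset $A_N\subset W$. By \eqref{eq:rel}, we have $D\sim H_{A_N}$ near $(0,N)$.

Let $\Sigma$ be the set of nodes with $A_N\neq\emptyset$. For $N\in\Sigma$ we have $v^+\in A_N$ and $v^-\notin A_N$. Hence
\[
x\longmapsto u_{A_N^c},\qquad y\longmapsto u_{A_N}
\]
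defines a local homomorphism $K[[x,y]]\to\Lambda$ over $K[[t]]$, and thus a $B$-map $\gamma_N\colon S\to\C$ with $\gamma_N(0)=N$. By construction,
\begin{equation}\label{eq:ends}
\gamma_N(\eta_{v^-})\in C_1\setminus C_2,\qquad\gamma_N(\eta_{v^+})\in C_2\setminus C_1.
\end{equation}
The graphs of the $\gamma_N$ are disjoint, because they are disjoint over $0$. Let $\Gamma$ be their union. By Lemma~\ref{lem:section}, the divisor $\Gamma-D$ is principal near every $(0,N)$. The other points of the closed fiber are regular points of $\C_S$, and $\C_S$ is proper over $S$, so $\N:=\O(\Gamma-D)$ is invertible. We conclude that
\[
\O(-D)=\N\otimes\I_\Gamma,
\]
where $\I_\Gamma$ is the ideal of $\Gamma$.

Since $\C_S$ and $\Gamma$ are flat over $S$, so is $\I_\Gamma$, and its fiber over $s\in S$ is the ideal of the distinct points $\gamma_N(s)$. Thus $\O(-D)$ is flat with torsion-free rank-$1$ fibers $I_s$. Their degree is constant, and equals $e$ by (2). For $s\in V(t)$, the ideal of a point of $C_i$ has image of degree $-1$ in the structure sheaf of $C_i$, whether or not the point is a node. Therefore
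\[
\deg_iI_s=n_i-\#\{N\in\Sigma\mid\gamma_N(s)\in C_i\},
\]
where $n_i:=\deg(\N|_{s\times C_i})$ is independent of $s$, because $V(t)$ is connected. So $\deg_iI_s$ lies between $n_i-\#\Sigma$ and $n_i$. By \eqref{eq:ends}, these two bounds are attained at the points $\eta_{v^-}$ and $\eta_{v^+}$, so both lie in the interval $\Theta_i$ by (2). Hence $\deg_iI_s\in\Theta_i$.
\end{proof}

\section{The resolution of the Abel map}

We now turn to the schemes $\wt\C^d$ of the introduction.

\begin{Lem}\label{lem:regular}
The scheme $\wt\C^d$ is semistable and contains $\dot\C^d$ as an open subscheme. The components of its special fiber are the closures $E_v$ of the $\dot C_v$. The map $\phi\colon\wt\C^{d+1}\to\wt\C^d\times_B\C$ is small, and $E_{vi}$ is the strict transform of $E_v\times C_i$.
\end{Lem}

\begin{proof}
The assertions about $\wt\C^1=\C$ are clear. Assume those about $\wt\C^d$, and let $(R,Q)$ be a closed point of $\wt\C^d\times_B\C$. If $Q$ is not a node, the product is smooth over $\wt\C^d$ at $(R,Q)$. Its local scheme there is a semistable germ, all the centers are Cartier, and $\phi$ is an isomorphism nearby.

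Let $Q=N$ be a node. Consider the germ $S:=\Spec\O_{\wt\C^d,R}$, for which $W=\{v\mid R\in E_v\}$. Note that $\delta_k(\eta_v)$ is the generic point of $C_{v(k)}$. By Lemma~\ref{lem:section} and \eqref{eq:rel}, the centers through $(R,N)$ are locally equivalent to the divisors $H_A$, where $A$ runs through the following list:
\begin{equation}\label{eq:list}
\begin{array}{ll}
\text{first }\{v\in W\mid v(k)=2\},&\text{for the $k$ with $\delta_k(R)=N$, in decreasing order;}\\[2pt]
\text{then }\{v\},\ W\setminus\{v\},&\text{for $v\in W$, in lexicographic order.}
\end{array}
\end{equation}
The list contains all singletons, so Proposition~\ref{prop:blowup} applies. Hence $\phi$ is small and $\wt\C^{d+1}$ is semistable. By smallness, the components of the special fiber of $\wt\C^{d+1}$ are the strict transforms of the $E_v\times C_i$. These are the closures of the $\dot C_{vi}$, since $\phi$ is an isomorphism over $\dot\C^{d+1}$.
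\end{proof}

Define a divisor on $\wt\C^d\times_B\C$ and a sheaf on $\wt\C^{d+1}$ by
\begin{equation}\label{eq:M}
D:=\sum_{k=1}^d\Delta_k+\sum_vb_v\,E_v\times C_2-G,\qquad\wt\M:=\O(-\wt D).
\end{equation}
The sheaf $\wt\M$ is invertible because $\wt\C^{d+1}$ is regular. It is the sheaf of \cite[Section 5]{ACP}.

\begin{Thm}\label{thm:main}
The sheaf $\phi_*\wt\M$ is a quasistable family over $\wt\C^d$ that restricts to $\M$ over $\dot\C^d$. It therefore defines a morphism $\ol\alpha^d_\L\colon\wt\C^d\to\Jb$ extending $\alpha^d_\L$.
\end{Thm}

\subsection{Pairs of components}

The order of the blowups matters only in the next lemma. We write $\le$ for the lexicographic order on words.

\begin{Lem}\label{lem:alt}
Let $v\le w$, let $R$ be a closed point of $E_v\cap E_w\subset\wt\C^d$, and let $N$ be a node. List the nonzero numbers $w(k)-v(k)$ with $\delta_k(R)=N$, in increasing order of $k$. The result is an initial segment, possibly empty, of $1,-1,1,-1,\dots$.
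\end{Lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Let $vi\le wj$ be words of length $d+1$, let $R'\in E_{vi}\cap E_{wj}$ be a closed point, and write $\phi(R')=(R,Q)$. Then $v\le w$ and $R\in E_v\cap E_w$. The sequence of $(vi,wj,R')$ equals the old sequence, that of $(v,w,R)$, unless $Q=N$ and $i\ne j$. So assume that $Q=N$ and $i\ne j$, in which case the term $j-i$ is appended. If $v=w$, the old sequence is empty and $j-i=1$, as required.

Suppose that $v<w$, and let $\prec$ be the order given by \eqref{eq:list}. By Proposition~\ref{prop:blowup}(3), the relation $v\prec w$ excludes $(i,j)=(2,1)$, and $w\prec v$ excludes $(i,j)=(1,2)$. So the new term is $1$ if $v\prec w$, and $-1$ if $w\prec v$. It remains to find the first set in \eqref{eq:list} that separates $v$ and $w$.

If the old sequence is empty, this set is $\{v\}$, and the new term is $1$. Otherwise it is $\{r\in W\mid r(k)=2\}$, where $w(k)-v(k)$ is the last term of the old sequence. If that term is $1$, the set contains $w$, and the new term is $-1$. If that term is $-1$, the set contains $v$, and the new term is $1$.
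\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:regular} and \eqref{eq:small}, we have $\phi_*\wt\M=\O(-D)$, which restricts to $\M$ over $\dot\C^d$. It suffices to check the hypotheses of Theorem~\ref{thm:local} on $S=\Spec\O_{\wt\C^d,R}$, for each closed point $R$. Condition (2) holds because the points $\eta_v$ lie in $\dot\C^d$.

For $v\in W$ and a node $N$, put
\[
a_N(v):=\#\{k\mid\delta_k(R)=N\text{ and }v(k)=2\},\qquad c_N(v):=a_N(v)-b_v.
\]
Since $G$ is Cartier, Lemma~\ref{lem:section} and \eqref{eq:rel} give $D\sim\sum_vc_N(v)H_v$ near $(R,N)$. Let $v\le w$ be in $W$. Summing the sequence of Lemma~\ref{lem:alt}, we get
\begin{equation}\label{eq:a}
a_N(w)-a_N(v)\in\{0,1\}\quad\text{for every }N.
\end{equation}
If $v(k)\ne w(k)$, then $\delta_k(R)$ lies on both components, so it is a node. Hence $|w|-|v|$ is the sum of the $q$ numbers \eqref{eq:a}, and Lemma~\ref{lem:b} gives $b_w-b_v\in\{0,1\}$. If $b_w=b_v$, then $c(w)-c(v)\in\{0,1\}^q$. If $b_w=b_v+1$, then $c(v)-c(w)\in\{0,1\}^q$. This is condition (1).
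\end{proof}

\begin{Rem}
The value $\ol\alpha^d_\L(R)$ can also be computed on the fiber of $\wt\C^{d+1}$ over $R$. By \eqref{eq:charts}, $\wt\C^{d+1}\to\wt\C^d$ is a family of nodal curves, and $\phi$ only contracts chains of rational curves to nodes. Over $(R,N)$ there is one rational curve for each pair of consecutive elements $v\prec w$, with coordinate $x_w=1/y_v$. On the $w$-th chart, the divisor $\sum_rc_N(r)\wt H_r$ has equation
\[
g_w=x_w^{c_N(w)}\prod_{r\prec w}u_r^{c_N(r)},\qquad\text{and}\qquad g_w/g_v=x_w^{c_N(w)-c_N(v)}.
\]
So $\wt\M$ has degree $c_N(v)-c_N(w)$ on this curve. These degrees telescope, and by adjacency $\wt\M$ has degree $-1$, $0$ or $1$ on every contracted chain. For an invertible sheaf with this property, the formation of the direct image commutes with base change \cite[Theorem 3.1]{EP}. Thus $\ol\alpha^d_\L(R)$ is the direct image on $C$ of the restriction of $\wt\M$ to the fiber over $R$.
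\end{Rem}

\end{document}
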